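\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cY}{\mathcal Y}
\newcommand{\bbA}{\mathbb A}\newcommand{\bbF}{\mathbb F}\newcommand{\bbG}{\mathbb G}
\newcommand{\bbQ}{\mathbb Q}\newcommand{\bbZ}{\mathbb Z}\newcommand{\one}{\mathbf 1}
\newcommand{\Cnc}{\mathrm C^+_{\mathrm{nc}}}\newcommand{\Cnum}{\mathrm C^+_{\mathrm{num}}}
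\newcommand{\Dnc}{\mathrm D_{\mathrm{nc}}}\newcommand{\Kim}{\mathrm{Kim}}\newcommand{\BP}{\mathrm{BP}}
\newcommand{\op}{\mathrm{op}}\newcommand{\perf}{\mathrm{perf}_{\mathrm{dg}}}
\DeclareMathOperator{\NChow}{NChow}\DeclareMathOperator{\NNum}{NNum}
\DeclareMathOperator{\NMix}{NMix}\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Noncommutative standard conjectures, Beilinson and Parshin]{On the noncommutative standard conjectures of type $\mathrm C^+$ and $\mathrm D$ and the conjectures of Beilinson and Parshin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada formulated standard conjectures of type $\mathrm C^+$ and $\mathrm D$ for smooth proper dg categories in positive characteristic, and showed that for smooth projective schemes they reduce to Grothendieck's. We determine their content for all smooth proper dg categories whose motive is built from schemes by shifts, cones and summands. Over a finite field, type $\mathrm D$ for this class is equivalent to the conjectures of Beilinson and Parshin. Over any perfect field of transcendence degree one, so is type $\mathrm C^+$, even if it is only required modulo numerical equivalence. As a first application, type $\mathrm C^+$ implies type $\mathrm D$, with no use of the standard conjecture of Hodge type. As a second application, we obtain a version for a single scheme, which yields unconditional cases.
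\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$ and $\delta(k)$ its transcendence degree over $\bbF_p$. For a smooth projective $k$-scheme $X$, Grothendieck's conjecture $\mathrm C^+(X)$ predicts that the even K\"unneth projector of crystalline cohomology is algebraic, and $\mathrm D(X)$ predicts that homological and numerical equivalence coincide.

Following his work with Marcolli in characteristic zero \cite{MT}, Tabuada \cite{Tab} attached two conjectures to a smooth proper dg category $\cA$. They concern its rational motive $U(\cA)$ and its $\bbZ/2$-graded topological periodic cyclic homology $TP(\cA):=TP_\pm(\cA)_{1/p}$. Conjecture $\Cnc(\cA)$ says that the projector onto the even part of $TP(\cA)$ comes from an endomorphism of $U(\cA)$. Conjecture $\Dnc(\cA)$ says that numerically trivial classes of $K_0(\cA)_\bbQ$ vanish in $TP(\cA)$. His main result \cite[Thm.~1.1]{Tab} is
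\begin{equation}\label{eq:Tab}
\mathrm C^+(X)\Leftrightarrow\Cnc(\perf(X))\qquad\qquad \mathrm D(X)\Leftrightarrow\Dnc(\perf(X))\,.
\end{equation}

These equivalences apply to the dg categories whose motive is a direct summand of some $U(X):=U(\perf(X))$. In this article we also allow cones. We say that a smooth proper dg category $\cA$ is of {\em commutative type} if $U(\cA)$ lies in the thick subcategory of noncommutative mixed motives (see \S\ref{sub:mixed}) generated by the $U(X)$, with $X$ smooth projective. All the examples of \cite{Tab} are of commutative type, and we know of no smooth proper dg category which is not.

For $X$ smooth projective over an algebraic extension of $\bbF_p$, let $\BP(X)$ be the conjunction of the following two conjectures:
\begin{itemize}
\item (Beilinson) Rational and numerical equivalence agree on $Z^\ast(X)_\bbQ$.
\item (Parshin) $K_n(X)_\bbQ=0$ for every $n>0$.
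\end{itemize}
We write $\BP_p$ for the assertion that $\BP(X)$ holds for all $X$ over all finite fields of characteristic $p$. We write $\Kim(\cA)$ if $U(\cA)$ is finite-dimensional in the sense of Kimura, and $\Cnum(\cA)$ if it is so modulo numerical equivalence; see \S\ref{sub:fd}. One always has $\Kim(\cA)\Rightarrow\Cnc(\cA)\Rightarrow\Cnum(\cA)$.

\begin{theorem}\label{thm:main}
Let $\cA$ range over the smooth proper dg categories of commutative type over $k$.
\begin{itemize}
\item[(i)] If $\delta(k)=0$, then
$$\BP_p\ \Leftrightarrow\ \forall\cA\ \Dnc(\cA)\,,\qquad\text{and}\qquad \BP_p\ \Rightarrow\ \forall\cA\ \Kim(\cA)\,.$$
\item[(ii)] If $\delta(k)=1$, then
$$\BP_p\ \Leftrightarrow\ \forall\cA\ \Kim(\cA)\ \Leftrightarrow\ \forall\cA\ \Cnc(\cA)\ \Leftrightarrow\ \forall\cA\ \Cnum(\cA)\,.$$
\end{itemize}
\end{theorem}

Thus on this larger class the two noncommutative conjectures still have an exact commutative meaning, and it is the same for both. Note that $\Cnum$ concerns only numerical motives, whereas $\BP_p$ concerns rational equivalence and higher $K$-theory. The Tate conjecture is not assumed in either direction.

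\begin{remark}[Larger fields]
The bounds on $\delta(k)$ are optimal. If $\delta(k)\geq1$, a unit of infinite order is a non-zero numerically trivial morphism $\one\to\one[-1]$, where $\one:=U(k)$. By Proposition \ref{prop:D} and Theorem \ref{thm:cones}, some $\cA$ of commutative type then violates $\Dnc$. If $\delta(k)\geq2$, the symbol of two algebraically independent elements is a morphism $c\colon\one[2]\to\one$ with $c\neq0$ and $c^2=0$. Hence $TP(\cone(c))$ has dimension $(1|1)$. As $K_{-3}(k)=0$ and $c\neq 0$, every endomorphism of $\cone(c)$ acts on it by a scalar. So some $\cA$ of commutative type violates $\Cnc$.
\end{remark}

\begin{remark}[What is not proved]
We do not prove $\BP_p$. We cannot remove the hypothesis ``of commutative type'' from the implications that start at $\BP_p$; for the reverse implications see Theorem \ref{thm:all}. When $\delta(k)=0$, we do not know whether type $\mathrm C^+$ implies $\BP_p$.
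\end{remark}

\begin{remark}[Related work]
The closest earlier result is \eqref{eq:Tab}. On the commutative side, Geisser \cite{Geisser} deduced Parshin's conjecture from those of Tate and Beilinson, and Jannsen \cite[\S12]{JannsenLN} passed from conjectures of Tate type over finite fields to global function fields. Proposition \ref{prop:curve} combines Jannsen's use of the Leray spectral sequence with the deformation argument of Andr\'e \cite{Andre}. That cones can destroy finite-dimensionality was observed by O'Sullivan; see \cite{Mazza}. The self-dual object of Proposition \ref{prop:C} imitates the representations of $OSp(1|2)$ which Entova-Aizenbud and Serganova \cite{ES} obtain by semisimplification.
\end{remark}

\section{Applications}

\subsection*{Application I: from type $\mathrm C^+$ to type $\mathrm D$}
In positive characteristic, the classical route to conjecture $\mathrm D$ goes through the standard conjecture of Hodge type. The following route involves no positivity.

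\begin{corollary}\label{cor:CD}
Assume that $\delta(k)=1$ and that $\Cnum(\cA)$ holds for all $\cA$ of commutative type over $k$. Then $\mathrm C^+(X)$ and $\mathrm D(X)$ hold for every smooth projective scheme $X$ over every perfect field $k'$ of characteristic $p$ with $\delta(k')\leq1$.
\end{corollary}

The next result has no restriction on the dg categories.

\begin{theorem}\label{thm:all}
Let $k_0$ be algebraic over $\bbF_p$ and $k$ a perfect algebraic extension of the rational function field $k_0(z)$. Consider the following assertions:
\begin{itemize}
\item[(a)] $\Cnum(\cA)$ holds for every smooth proper $\cA$ over $k$.
\item[(b)] $\Dnc(\cA)$ holds for every smooth proper $\cA$ over $k_0$.
\item[(c)] The functor $\NChow(k_0)\to\NNum(k_0)$, from noncommutative Chow motives to noncommutative numerical motives, is an equivalence.
\end{itemize}
Then {\rm (a)} $\Rightarrow$ {\rm (b)} $\Leftrightarrow$ {\rm (c)}.
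\end{theorem}

\subsection*{Application II: a single scheme}
Let $\bbF$ be an algebraic closure of $\bbF_p$. We say that a smooth proper dg category $\cA$ is {\em built from $X$} if $U(\cA)$ lies in the thick subcategory generated by the $U(X^m)$, $m\geq0$.

\begin{theorem}\label{thm:single}
Let $X$ be a smooth projective $\bbF$-scheme and $k$ the perfect closure of $\bbF(z)$. The following are equivalent:
\begin{itemize}
\item[(a)] $\BP(X^m)$ holds for every $m\geq 0$.
\item[(b)] $\Dnc(\cA)$ holds for every $\cA$ built from $X$.
\item[(c)] $\Cnc(\cA)$ holds for every $\cA$ built from $X_k$.
\end{itemize}
\end{theorem}

\begin{example}
By Kahn \cite{Kahn}, (a) holds when $X$ is a product of elliptic curves. In this case (b) and (c) hold unconditionally.
\end{example}

\section{Preliminaries}

In \S\S3--6 the field $k$ has characteristic $p$, and is assumed perfect only when $TP$ is mentioned. All motives have rational coefficients.

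\subsection{Noncommutative mixed motives}\label{sub:mixed}
A general reference is \cite{book}. Let $U$ be the universal $\bbA^1$-invariant localizing invariant of dg categories over $k$ that preserves filtered colimits, and $\Mot(k)$ its target \cite{A1}. This is a stable symmetric monoidal $\infty$-category with compact unit $\one$, and $U$ is symmetric monoidal. For $\cA$ smooth and proper, $U(\cA)$ has dual $U(\cA^\op)$, and
\begin{equation}\label{eq:Hom}
\Hom(U(\cA)[n],U(\cB))=KH_n(\cA^\op\otimes\cB)_\bbQ=K_n(\cA^\op\otimes\cB)_\bbQ\qquad n\in\bbZ\,.
\end{equation}
The first equality is proved in \cite{A1}. The second holds because nonconnective $K$-theory with $p$ inverted is $\bbA^1$-invariant on dg categories over $k$; see \cite{coeff}.

Let $\NMix(k)$ be the thick subcategory generated by the $U(\cA)$ with $\cA$ smooth and proper. By \eqref{eq:Hom}, the summands of these $U(\cA)$ form the category $\NChow(k)$. Also by \eqref{eq:Hom}, one gets the same category $\NMix(k)$ without imposing $\bbA^1$-invariance, as in \cite{CT}. Since $THH$ is localizing and the Tate construction is exact, the $\otimes$-functor $TP$ on $\NChow(k)$ therefore extends to a homological functor on $\NMix(k)$.

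For an automorphism $g$ of a dg category $\cB$, the orbit category $\cB/g$ has the same objects and morphisms $\bigoplus_{m\in\bbZ}\cB(x,g^my)$. By \cite[Thm.~1.5]{orbit},
\begin{equation}\label{eq:orbit}
U(\cB/g)\simeq\cone\big(1-g\colon U(\cB)\to U(\cB)\big)\,.
\end{equation}

\subsection{Finite-dimensionality}\label{sub:fd}
A morphism $f$ is {\em numerically trivial} if $\tr(f'f)=0$ for all $f'$. The idempotent completion $\NNum(k)$ of the quotient of $\NChow(k)$ by these morphisms is abelian semisimple, with finite-dimensional morphism spaces \cite{Positive}. Its objects have integer dimensions. Indeed, if $x$ lifts an idempotent, then $\tr(x^n)$ is independent of $n\geq1$. Computed on $TP$ over the perfect closure, it has the form $\sum_\mu m_\mu\mu^n$ with $m_\mu\in\bbZ$, so it equals $m_1$.

An object is {\em even} if one of its exterior powers vanishes, {\em odd} if one of its symmetric powers vanishes, and {\em finite-dimensional} if it is the sum of an even and an odd object. For example, $\one[1]$ is odd. We use the following facts from \cite{Kimura} and \cite[\S9]{AK}.
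\begin{itemize}
\item Parities multiply under tensor products and are preserved by duality. Summands of finite-dimensional objects are finite-dimensional.
\item A non-zero even object has positive dimension. A non-zero odd object $S$ has dimension $-m<0$, and $\mathrm{Sym}^mS$ is invertible of dimension $(-1)^m$.
\item Morphisms between objects of opposite parity are numerically trivial. Numerically trivial endomorphisms of a finite-dimensional object are nilpotent.
\end{itemize}
Moreover, in $\NMix(k)$ an extension of two objects of the same parity has that parity \cite{Guletskii,Mazza}. A super vector space is even or odd in this sense exactly when it is so in the usual sense, which gives $\Kim(\cA)\Rightarrow\Cnc(\cA)\Rightarrow\Cnum(\cA)$.

\begin{lemma}\label{lem:base}
Let $k'/k$ be an algebraic extension. The functor $\NChow(k)\to\NChow(k')$ is faithful. It preserves and reflects numerical triviality, finite-dimensionality, and numerical finite-dimensionality.
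\end{lemma}
\begin{proof}
A morphism $M_{k'}\to M'_{k'}$ is defined over a finite subextension, where restriction of scalars provides a transfer that satisfies the projection formula. This gives faithfulness and the claim on numerical triviality. Hence both kinds of finite-dimensionality are preserved.

For the converse we may take $k'=\overline k$. If $M_{\overline k}$ is numerically finite-dimensional, its even projector in $\NNum(\overline k)$ is unique, hence Galois invariant. Lift it to an endomorphism over a finite normal extension. The normalized transfer $e\in\End(M)$ is again a lift, because its base change is the average of the conjugates. So $M$ is numerically finite-dimensional. If $M_{\overline k}$ is finite-dimensional, then $e^2-e$ is nilpotent and we may take $e$ idempotent. The images of $e$ and $1-e$ are even and odd over $\overline k$, hence over $k$.
\end{proof}

\section{Cones of noncommutative Chow motives}

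Our arguments produce objects of $\NMix(k)$, while the conjectures concern dg categories. The following auxiliary result connects the two.

\begin{theorem}\label{thm:cones}
Let $\cT\subseteq\NMix(k)$ be the thick subcategory generated by the motives of a family of smooth proper dg categories. Every object of $\cT$ is a summand of $U(\cC)$ for some smooth proper $\cC$ with $U(\cC)\in\cT$. In particular, $\NMix(k)=\NChow(k)$.
\end{theorem}

\subsection{A source of smooth proper dg categories}
A {\em $t$-category} is a $k[t]$-linear dg category $\cB$ with an extra $\bbZ$-grading on morphisms, the weight, for which $t$ has weight $1$. For a central cocycle $c$ and a bimodule $M$, we write $M/c$ for the cone of $c\colon M\to M$. Consider the dg $k[t]$-algebra
$$\Lambda:=k[t,s,u^{\pm1}]\langle\xi,\eta\rangle/(\xi^2,\ \eta^2,\ \xi\eta+\eta\xi-1),\qquad d:=[\kappa,-],$$
where $\kappa:=s\eta+u(t-s^p)\xi$. The elements $s,u,\xi,\eta$ have degrees $0,2,-1,1$ and weights $\frac1p,-1-\frac1p,\frac1p,-\frac1p$. We have $\kappa^2=uW$ with $W:=st-s^{p+1}$. Thus $\Lambda$ is the endomorphism algebra of the matrix factorization $(s,t-s^p)$, as in \cite{Dyckerhoff,OrlovSing}. As a complex it is the Koszul complex of $(s,t-s^p)$, so it is a K-flat resolution of $k[u^{\pm1}]$ over $k[t,u^{\pm1}]$.

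Put $R:=\cB\otimes_{k[t]}\Lambda$. Let $\cS(\cB)$ be the dg category over $k$ with objects $x(i)$, for $x\in\cB$ and $i\in\frac1p\bbZ$, whose morphisms are the weight components
\begin{equation}\label{eq:S}
\cS(\cB)(x(i),y(j)):=R(x,y)_{j-i}\simeq\big((\cB(x,y)/t)[u^{\pm1}]\big)_{j-i}\,.
\end{equation}
An $\cS(\cB)$-module is a graded $\cB$-module with a compatible action of $\Lambda$. Hence $\cS$ preserves graded Morita equivalences, short exact sequences, and filtered colimits.

\begin{example}\label{ex:S}
By \eqref{eq:S}, $\cS(k[t])$ is generated by $p+1$ orthogonal exceptional objects. Now let $\cB=k$, with $t=0$. Then $\cS(k)$ consists of the twists of the residue field in the graded singularity category of $k[s]/(s^{p+1})$. They generate this category, which is the derived category of the quiver $A_p$. So $U(\cS(k))\simeq\one^{\oplus p}$. The classes of $p+1$ consecutive twists add up to the class of a free module, which is zero.
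\end{example}

\begin{lemma}\label{lem:sp}
Assume that each $\cB(x,y)/t$ has finite-dimensional total cohomology, and that $\cB/t$ is perfect over $\cB^\op\otimes_k\cB$. Then $\cS(\cB)$ is smooth and proper.
\end{lemma}
\begin{proof}
Properness follows from \eqref{eq:S}. Below, $R$-bimodules are taken over $k[u^{\pm1}]$. Taking weight components as in \eqref{eq:S} is an exact functor from graded $R$-bimodules to $\cS(\cB)$-bimodules. It sends $R$ to the diagonal, and a representable bimodule to a sum of $p+1$ representable ones. So it suffices to show that $R$ is a perfect bimodule, and this can be checked after forgetting the weights.

We first show that $(R/s)/t$ is perfect. Write $\Lambda/s=\Lambda\oplus\Lambda\theta$ with $d\theta=s$. Its cohomology has basis $1$ and $w:=\theta-\xi$ over $k[u^{\pm1}]$. The element $\omega:=u^{-1}\eta+s^{p-1}\xi$ satisfies $d\omega=t$, so the cohomology of $\Lambda\otimes_{k[t,u^{\pm1}]}\Lambda$ has basis $1\otimes1$ and $\omega\otimes1-1\otimes\omega$. The bimodule map with $1\otimes1\mapsto w$ sends the second basis element to $-[\omega,w]=u^{-1}$, so it is a quasi-isomorphism of degree $-1$. Therefore $(R/s)/t$ is a shift of $(\cB/t)\otimes_{k[t]}(\Lambda\otimes_{k[t,u^{\pm1}]}\Lambda)$. This is the extension of scalars of the perfect bimodule $\cB/t$.

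Next, let $D$ be one of the following two derivations of $R$. The first is $\partial/\partial s$. The second multiplies morphisms of $\cB$ by their weight and acts on $\Lambda$ by $t\,\partial/\partial t$. In both cases
$$[D,d]=[D\kappa,-]\qquad\text{and}\qquad d(D\kappa)=D(\kappa^2)=u\,D(W)\,.$$
These identities say that $uD(W)$ is the Hochschild coboundary of the cochain whose components in arities $0$ and $1$ are $D\kappa$ and $\pm D$. Hence $t-s^p$ and $st$ act as zero on $R$ in the derived category of bimodules. So $s$ is nilpotent on $R$, and $t$ is nilpotent on $R$ and on $R/s$. An object lies in the thick subcategory generated by the cone of any of its nilpotent endomorphisms. Thus $R/s$ is perfect, and then so is $R$.
\end{proof}

\subsection{A toric threefold}
The following fan is modelled on the toric description of Inoue--Hirzebruch surfaces \cite[Ch.~4]{Oda}. Let $e_0,e_1$ be a basis of $\bbZ^2$, and define $e_n$ for $n\in\bbZ$ by $e_{n+1}=e_n+e_{n-1}$. In $\bbZ^3$ put $v_n:=(e_n,1)$ and $h_n:=(e_n,0)$, and consider the unimodular cones
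\begin{equation}\label{eq:fan}
\langle v_{n-1},v_n,v_{n+1}\rangle\qquad\langle v_{n-1},v_{n+1},h_{n+1}\rangle\qquad\langle v_{n-1},h_{n-1},h_{n+1}\rangle\,.
\end{equation}
Let $\Omega_n:=\langle v_{n-1},v_n,h_{n-1},h_n\rangle$. In coordinates $(x,y)$ for the basis $e_{n-1},e_n$, its slice at height $1$ is $\{x,y\geq0,\ x+y\geq1\}$. The slices of the cones \eqref{eq:fan} and of $\Omega_{n+1}$ are
\begin{gather*}
\{x,y\leq1\leq x+y\},\qquad\{x\geq1,\ 0\leq x-y\leq1\},\\
\{y\geq0,\ x-y\geq1\},\qquad\{y\geq1,\ 0\leq x\leq y\}.
\end{gather*}
So these four cones subdivide $\Omega_n$, and the only proper face that gets subdivided is the one at height $0$. By iteration, the cones \eqref{eq:fan}, $n\in\bbZ$, and their faces form a fan. Let $T$ be the associated smooth toric scheme, which is locally of finite type.

The height defines a function $t\colon T\to\bbA^1$. The cocharacter $(0,0,1)$ defines an action of $\bbG_m$ for which $t$ has weight $1$. The linear map $e_n\mapsto e_{n+4}$ defines an automorphism $g$ of $T$ which fixes $t$ and commutes with $\bbG_m$. Let $Z_n$ and $H_n$ be the divisors attached to $v_n$ and $h_n$. Each of them meets only finitely many others.

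We have $\mathrm{div}(t)=\sum_nZ_n$. The six maximal cones containing $v_n$ surround it, so $Z_n$ is a smooth projective surface. It meets $Z_m$ only if $|m-n|\leq2$.

The rays of the fan of $H_n$ are the images of $h_{n+2},v_n,v_{n-2},h_{n-2}$. Since $e_{n+2}+e_{n-2}=3e_n$, these are $(1,0),(0,1),(-1,1),(-1,0)$. So $H_n$ is proper over $\bbA^1$, and $L_{n+1}:=H_n\cap H_{n+2}$ maps isomorphically to $\bbA^1$. The first coordinate is a $\bbG_m$-invariant rational function on $H_n$ with divisor
\begin{equation}\label{eq:div}
L_{n+1}-L_{n-1}-(H_n\cap Z_{n-2})\,.
\end{equation}

Let $\cB_T$ be the $t$-category of $\bbG_m$-equivariant perfect complexes on $T$ supported on finitely many of the $Z_n$ and $H_n$, with morphisms the graded complexes $\RHom_T$. We use injective resolutions, so that $g_\ast$ acts by a strict automorphism.

\begin{lemma}\label{lem:T}
The motive $U(\cS(\cB_T))$ lies in the localizing subcategory generated by $\one$. It has a decomposition $\one\oplus M$ in which $g$ is of the form $\id\oplus g'$.
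\end{lemma}
\begin{proof}
Write $\Phi(\cB):=U(\cS(\cB))$. We use two rules.
\begin{itemize}
\item[(1)] Suppose that $\cB$ has an auxiliary grading, with $t$ in degree $0$ and cohomology in degrees $\geq0$. Then $\Phi(\cB)\simeq\Phi(\cB_{\geq0})\simeq\Phi(\cB_0)$ by $\bbA^1$-invariance.
\item[(2)] For a homogeneous variable $y$, $\cS(\cB[y^{\pm1}])$ is the orbit category of $\cS(\cB)$ under a twist. By \eqref{eq:orbit}, $\Phi(\cB[y^{\pm1}])$ is the cone of an endomorphism of $\Phi(\cB)$.
\end{itemize}
By filtered colimits, localization and excision, the first claim reduces to the same claim for the coordinate rings of the affine toric charts. If $t$ is invertible on the chart, then $\Phi$ vanishes. Otherwise, (1) and (2) reduce us to $k[x_1,\dots,x_r]$ with $t=x_1\cdots x_r$. The case $r=1$ is in Example \ref{ex:S}. For $r\geq2$, the open set $x_1\neq0$ is handled by induction and (2). The complexes supported on $x_1=0$ are generated by the Koszul complex of $x_1$. Its endomorphism algebra has cohomology $k[x_2,\dots,x_r][\epsilon]/(\epsilon^2)$, with $\epsilon$ dual to $x_1$. Give $x_1$ auxiliary degree $1-r$ and the other $x_i$ degree $1$. By (1), the value of $\Phi$ on this algebra is $\Phi(k)\simeq\one^{\oplus p}$.

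For the second claim, put $\nu(x):=\sum_{j=0}^p[x(j/p)]\in K_0(\cS(\cB_T))$. This is additive in equivariant triangles. Let $x$ be an equivariant line bundle on the projective line $H_n\cap Z_{n-2}$. Then $\tau_{\leq0}\RHom_T(x,x)\simeq k$, with $t=0$, so $\nu(x)=0$ by Example \ref{ex:S}. Now \eqref{eq:div} gives $\nu(\cO_{L_{n+1}})=\nu(\cO_{L_{n-1}})$. Hence $\nu:=\nu(\cO_{L_0})$ is a morphism $\one\to\Phi(\cB_T)$ with $g\nu=\nu$.

Since supports are proper over $\bbA^1$, the formula $x(i)\mapsto(\mathrm R\Gamma(T,x)\otimes_{k[t]}\Lambda)_i$ defines a $g$-invariant dg functor $\cS(\cB_T)\to\perf(k)$. It induces $\rho\colon\Phi(\cB_T)\to\one$ with $\rho g=\rho$. Finally $\rho\nu=1$, because $\mathrm R\Gamma(\cO_{L_0})=k[t]$.
\end{proof}

\begin{proposition}\label{prop:torus}
Let $\varphi$ be a Morita autoequivalence of a smooth proper dg category $\cA$. There is a smooth proper $\cC$ such that $U(\cC)$ lies in the thick subcategory generated by $U(\cA)$ and has $\cone(1-\varphi)$ as a summand.
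\end{proposition}
\begin{proof}
After replacing $\cA$ by a Morita equivalent dg category, we may assume that $\varphi$ is a strict automorphism. Put
$$\cB:=(\cB_T\otimes\cA)/(g\otimes\varphi)\qquad\qquad\cC:=\cS(\cB)=(\cS(\cB_T)\otimes\cA)/(g\otimes\varphi)\,.$$
We check the hypotheses of Lemma \ref{lem:sp}. The complex $\RHom_T(x,g^my)$ is perfect over $k[t]$, and it is acyclic for $|m|\gg0$ because the supports are then disjoint. This gives the first hypothesis.

For $0\leq i\leq3$, let $D_i$ be the disjoint union of the $Z_n$ with $n\equiv i\bmod4$. Multiplication by $t$ factors $g$-equivariantly as
$$\cO\subset\cO(D_0)\subset\cdots\subset\cO(D_0+\cdots+D_3)\simeq\cO\,.$$
So $\cB_T/t$ is an iterated extension of four $g$-equivariant bimodules $\RHom_T(x,y\otimes^{\mathbf L}\cL_i)$, with $\cL_i$ a line bundle on $D_i$. The group $g^\bbZ$ permutes the components of $D_i$ simply transitively. Hence the $i^{\mathrm{th}}$ bimodule is induced from the non-equivariant bimodule
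$$G_i(x,y):=\RHom_{Z_i}(\iota^\ast x,\iota^\ast y\otimes\cL_i),\qquad\iota\colon Z_i\hookrightarrow T\,.$$
The diagonal bimodule of $\perf(Z_i)$ lies in the thick subcategory generated by the bimodules represented by pairs of line bundles. These line bundles can be made equivariant, and both adjoints of $\iota^\ast$ send them into $\cB_T$. So $G_i$ is perfect. Now $\cB/t$ is an iterated extension of the bimodules obtained from the $G_i\otimes\cA$ by extension of scalars along $\cB_T\otimes\cA\to\cB$. It is therefore perfect, and $\cC$ is smooth and proper.

By \eqref{eq:orbit}, $U(\cC)$ is the cone of $1-g\otimes\varphi$ on $U(\cS(\cB_T))\otimes U(\cA)$. By Lemma \ref{lem:T}, it has $\cone(1-\varphi)$ as a summand and lies in the localizing subcategory generated by $U(\cA)$. Both $U(\cA)$ and $U(\cC)$ are compact, so $U(\cC)$ lies in the thick subcategory generated by $U(\cA)$.
\end{proof}

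\subsection*{Proof of Theorem \ref{thm:cones}}
Let $\cT'\subseteq\cT$ consist of the summands of those $U(\cC)\in\cT$ with $\cC$ smooth and proper. We must show that $\cT'$ is closed under cones and under $[-1]$. Proposition \ref{prop:torus} for $(k,\id)$ gives a dg category $\cC_0$ such that $U(\cC_0^\op)$ lies in the thick subcategory generated by $\one$ and has $\one[-1]$ as a summand. Tensoring with $\cC_0^\op$ shows that $\cT'$ is closed under $[-1]$.

For cones, we may extend a morphism by zero and clear denominators. So it suffices to treat a morphism $F\colon U(\cA)\to U(\cB)$ in $\cT$ given by a perfect bimodule, which we regard as a functor. Write $S$ for Serre functors. Let $\cA'$ be the upper triangular dg category with diagonal components $\cB,\cB,\cA,\cA$, gluing functors
$$G_{12}=\id\oplus S_\cB[1]\qquad G_{23}=F\qquad G_{34}=\id\oplus S_\cA[1]\,,$$
and all other $G_{ij}$ zero. It is smooth and proper \cite{OrlovGlue}. The inclusions $\iota_j$ of the components identify $U(\cA')$ with $U(\cB)^{\oplus2}\oplus U(\cA)^{\oplus2}$, and so do their right adjoints $\iota_i^R$. The functor $\iota_i^R\iota_j$ is $G_{ij}$, $\id$ or $0$, according as $i<j$, $i=j$ or $i>j$. By Serre duality, $\iota_i^RS_{\cA'}\iota_j$ is correspondingly $0$, $S$ or $G_{ji}^RS$. So $1-S_{\cA'}$ has matrix
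$$\begin{pmatrix}b&b&0&0\\ b&b&F&0\\0&F'&a&a\\0&0&a&a\end{pmatrix}\qquad b:=1-S_\cB,\quad a:=1-S_\cA,\quad F':=-F^RS_\cB\,.$$
Row and column operations turn it into $b\oplus F\oplus F'\oplus a$. Thus $\cone(F)$ is a summand of $\cone(1-S_{\cA'})$, which lies in $\cT'$ by Proposition \ref{prop:torus}. \qed

\section{Numerically trivial morphisms}

In this section we turn any non-zero numerically trivial morphism into a violation of type $\mathrm D$, and also into a violation of the numerical form of type $\mathrm C^+$.

\begin{proposition}\label{prop:D}
Let $k$ be perfect and $f\colon\one\to M$ a non-zero numerically trivial morphism in $\NMix(k)$. Then $M$ or $\cone(f^\vee)$ receives a numerically trivial morphism from $\one$ which is non-zero on $TP$.
\end{proposition}
\begin{proof}
If $TP(f)\neq0$, take $f$. Otherwise the canonical morphism $i\colon\one\to\cone(f^\vee)$ is injective on $TP$. For every $r\colon\cone(f^\vee)\to\one$, the rational number $ri$ annihilates $f^\vee\neq0$. So $ri=0$.
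\end{proof}

\begin{proposition}\label{prop:C}
Let $k_0$ be algebraic over $\bbF_p$ and $f\colon\one\to M$ a non-zero numerically trivial morphism in $\NMix(k_0)$. The thick subcategory of $\NMix(k_0(z))$ generated by $\one$, $M$ and $M^\vee$ contains an object which is not numerically finite-dimensional.
\end{proposition}
\begin{proof}
{\em Step 1: motives with an operator.} Let $\cP$ be the category of pairs $(P,X)$, where $X\colon P\to P[2]$ is a morphism in the homotopy category of $\NMix(k_0)$. Morphisms of pairs commute with $X$. The operator $X\otimes1+1\otimes X'$ makes $\cP$ a rigid $\otimes$-category, in which traces are computed on $P$.

Let $\cN$ be the $\infty$-category $\NMix(k_0)$. For a commutative dg $\bbQ$-algebra $E$, put $\cN_E:=\cN\otimes_\bbQ\mathrm{Perf}(E)$. Take $E:=\bbQ\oplus\bbQ[1]$, which is free on one generator. It is also the homotopy fiber product $\bbQ\times_D\bbQ$, where $D:=\bbQ\oplus\bbQ[2]$ is the trivial square-zero extension. Hence $\cN_E\to\cN\times_{\cN_D}\cN$ is fully faithful. Every object of the target is isomorphic to a triple $(P,P,1+X)$ with $X\colon P\to P[2]$. We obtain a full $\otimes$-functor $\Theta$ from the homotopy category of $\cN_E$ to $\cP$.

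Suppose that $P=\bigoplus_jP_j$ is a finite sum and that $X$ maps $P_j$ to $P_{j+1}[2]$. Then the triple is an iterated extension of the triples $(P_j,P_j,1)$. So $(P,X)\simeq\Theta(N)$ for an iterated extension $N$ of the $P_j\otimes E$.

\smallskip
{\em Step 2: passage to $k_0(z)$.} The class of $z$ in $K_1$ defines a map $E\to E':=K(k_0(z))_\bbQ$. It gives exact $\otimes$-functors $\cN_E\to\cN_{E'}\to\NMix(k_0(z))$, whose composite we write $N\mapsto N_z$. Everything is compatible with extension of $k_0$, so by Lemma \ref{lem:base} we may carry out the verification for $k_0=\bbF$.

The localization sequence of $\bbA^1$ shows that the motive of $\bbF(z)$ in $\Mot(\bbF)$ is the cone of a morphism $\bigoplus_{c\in\bbF}\one\to\one$. Since $K(\bbF)_\bbQ=\bbQ$, we get
\begin{equation}\label{eq:Kunneth}
K(\cA\otimes\bbF(z))_\bbQ\simeq K(\cA)_\bbQ\otimes E',\qquad E'\simeq\bbQ\oplus\bbF(z)^\times_\bbQ[1]\,.
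\end{equation}
Thus $\cN_{E'}\to\NMix(\bbF(z))$ is fully faithful. The algebra $E'$ is the truncation of the free algebra on $\pi_1E'$, so the order of vanishing at $z=0$ gives a retraction $E'\to E$. Composing with $\Theta$, we get a full $\otimes$-functor $N_z\mapsto\Theta(N)$ on the full subcategory of the objects $N_z$. It preserves traces, so it is fully faithful modulo numerically trivial morphisms.

\smallskip
{\em Step 3: the object.} Complete $f$ to a triangle $\one\xrightarrow{f}M\xrightarrow{f'}C\xrightarrow{f''}\one[1]$. Since $f$ is numerically trivial, it has no retraction, and so $f''\neq0$. Fix $r\geq1$ and let $Q_0\to Q_1\to\cdots\to Q_{r+2}$ be the chain
$$\one\xrightarrow{f}M\xrightarrow{f'}C\xrightarrow{f''}\one[1]\xrightarrow{\id}\cdots\xrightarrow{\id}\one[1]$$
with $r$ copies of $\one[1]$. Put $Q_{-j}:=Q_j^\vee$, $P_j:=Q_j[-2j]$ and $P:=\bigoplus_{|j|\leq r+2}P_j$. The object $P$ has a non-degenerate symmetric form pairing $P_j$ with $P_{-j}$; we write $\ast$ for adjoints. The chain defines $Y\colon P\to P[2]$. Put $X:=Y-Y^\ast$, so that the form is a morphism in $\cP$, and choose $N$ as in Step 1.

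Let $\mathfrak Z:=\End_\cP(P,X)$ and let $\overline{\mathfrak Z}$ be its quotient by the radical of the trace form. By Step 2, the image of $N_z$ in $\NNum(\bbF(z))$ has endomorphism algebra $\overline{\mathfrak Z}$ and carries a non-degenerate symmetric form. We show that it is not finite-dimensional when $r$ is large.

\smallskip
{\em Step 4: endomorphisms.} Give degree $i-j$ to the morphisms $P_j\to P_i$. Then $X$ is homogeneous and the trace is supported in degree $0$, so $\mathfrak Z$ and $\overline{\mathfrak Z}$ are graded. An element $x\in\mathfrak Z_0$ is a family of endomorphisms $x_j$ of the $Q_j$ commuting with the chain and its dual. In particular $x_0=:\lambda(x)$ and $x_3=\cdots=x_{r+2}=:\lambda'$ are rational numbers, and
$$x_1f=\lambda(x)f,\qquad x_2f'=f'x_1,\qquad f''x_2=\lambda'f''\,.$$
By the middle equation, $(x_1,x_2)$ extends to an endomorphism of the triangle. So there is a $\mu\in\bbQ$ with $x_1f=\mu f$ and $f''x_2=\mu f''$. Since $f$ and $f''$ are non-zero, $\lambda(x)=\mu=\lambda'$. The same applies to $x^\ast$, and $\lambda(x^\ast)=\lambda(x)$. Writing $\tau(x):=\tr(x_1)+\tr(x_2)$, we obtain
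\begin{equation}\label{eq:trace}
\tr(x)=(1-2r)\lambda(x)+\tau(x)+\tau(x^\ast)\,.
\end{equation}

Let $B$ be the image of $\mathfrak Z_0$ in $\prod_{|j|\leq2}\End_{\NNum(\bbF)}(Q_j)$. This finite-dimensional algebra, its involution $\ast$, its character $\lambda$ and its trace function $\tau$ do not depend on $r$. Choose a primitive idempotent $e\in B$ with $\lambda(e)=1$. Modulo the Jacobson radical, $e$ and $e^\ast$ both equal the central idempotent of the factor $\bbQ$ given by $\lambda$. So they are conjugate, and $\tau(e^\ast)=\tau(e)$. This number is an integer by \S\ref{sub:fd}. Take $r>\tau(e)$. By \eqref{eq:trace}, $\tr(e)=1-2r+2\tau(e)$ is negative and odd.

Nilpotent endomorphisms have trace zero, so $\overline{\mathfrak Z}_0$ is a quotient of $B/\mathrm{rad}(B)$. Hence the image $\overline e$ of $e$ is self-adjoint, and $\overline e\,\overline{\mathfrak Z}_0=\bbQ\overline e$. It cuts out a numerical motive $S$ of negative odd dimension $-m$ with a non-degenerate symmetric form.

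\smallskip
{\em Step 5: conclusion.} Suppose that $N_z$ is numerically finite-dimensional. Its even projector is central in $\overline{\mathfrak Z}$. The center of a graded semisimple finite-dimensional algebra lies in degree $0$, because its homogeneous elements of other degrees are nilpotent. So this projector acts on $S$ by a scalar, and $S$ is even or odd. As its dimension is negative, it is odd. Then $L:=\mathrm{Sym}^mS$ is invertible of dimension $-1$, so the symmetry of $L\otimes L$ is $-1$. But $L$ inherits a non-degenerate symmetric form from $S$. This is a contradiction.
\end{proof}

\section{Finite-dimensionality over function fields}

\begin{proposition}\label{prop:crit}
Let $\cH$ be a class of summands of motives of smooth projective $k$-schemes, closed under sums, summands, tensor products and duals. Assume that:
\begin{itemize}
\item[(a)] Every $P\in\cH$ is finite-dimensional.
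\item[(b)] If $P\in\cH$, $n\geq0$ and $P[n]$ is even, then every numerically trivial morphism $\one[n]\to P$ is zero.
\end{itemize}
Then every object of the thick subcategory $\cT$ generated by $\cH$ is finite-dimensional.
\end{proposition}
\begin{proof}
Regular schemes have no negative $K$-theory, so $\Hom(\cH,\cH[n])=0$ for $n>0$. By Bondarko \cite[\S4.3, \S5.2]{Bondarko}, $\cT$ therefore has a bounded weight structure with heart $\cH$. Thus $\cT$ is the union of classes $\cT_{[a,b]}$, closed under summands, with $\cT_{[a,a]}=\cH[a]$. For $b>a$, each $N\in\cT_{[a,b]}$ has the form
\begin{equation}\label{eq:weight}
N\simeq\cone(u\colon Q\to N'),\qquad Q\in\cH[b-1],\quad N'\in\cT_{[a,b-1]}\,.
\end{equation}

Let $Q\in\cH[i]$ and $Q'\in\cH[j]$ have the same parity, with $i\geq j$. By (b), every numerically trivial morphism $Q\to Q'$ is zero. If $i>j$, there are no morphisms in the other direction, so $\Hom(Q,Q')=0$. If $i=j$, the semisimplicity of $\NNum(k)$ shows that a non-zero morphism $Q\to Q'$ is split injective on some non-zero summand of $Q$.

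We claim that each $N\in\cT_{[a,b]}$ is a sum $N^+\oplus N^-$, where $N^\pm$ has an increasing filtration whose graded pieces lie in $\cH[a],\dots,\cH[b]$ and all have parity $\pm$. This implies the proposition, by \S\ref{sub:fd}. For $b=a$ the claim is (a).

For $b>a$, choose \eqref{eq:weight} with $Q=Q^+\oplus Q^-$ and $\dim Q^+-\dim Q^-$ minimal. Then $u$ is not split injective on any non-zero summand of $Q$, since such a summand could be cancelled from $Q$ and $N'$. By induction $N'=N'^+\oplus N'^-$. By the previous two observations, the composite of $Q^+\to N'^+$ with the projection to the top graded piece is zero. So $Q^+\to N'^+$ factors through an extension of even objects of $\cH[j]$, $j<b-1$, and it vanishes. Likewise $Q^-\to N'^-$ vanishes. Hence
$$N\simeq\cone(Q^-\to N'^+)\oplus\cone(Q^+\to N'^-)\,,$$
which is a decomposition of the required form.
\end{proof}

\begin{proposition}\label{prop:curve}
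Assume $\BP_p$, and let $k$ be an algebraic closure of $\bbF(z)$. Then the class $\cH$ of all summands of motives of smooth projective $k$-schemes satisfies {\rm (a)} and {\rm (b)}.
\end{proposition}
\begin{proof}
Let $H^\ast$ be $\ell$-adic cohomology for some $\ell\neq p$; we ignore Tate twists. It gives a $\bbZ/2$-graded $\otimes$-functor on $\cH$, because $\cH$ is the idempotent completion of the category of Chow motives modulo Tate twists \cite[Thm.~4.3]{book}. We identify rational $K$-theory with motivic cohomology by the Chern character.

Voevodsky's category $\mathrm{DM}_{\mathrm{gm}}(\bbF)_\bbQ$ is generated by Chow motives \cite{CD}. By $\BP_p$, which passes to $\bbF$ by taking colimits, there are no morphisms between distinct shifts of Chow motives, and Chow motives agree with numerical motives. So $\mathrm{DM}_{\mathrm{gm}}(\bbF)_\bbQ$ is abelian semisimple \cite{Jannsen}, and its $\ell$-adic realization \cite{CDetale} is faithful. In particular, for $V$ smooth and quasi-projective over $\bbF$, we have an injection
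\begin{equation}\label{eq:ch}
\ch\colon K_n(V)_\bbQ\hookrightarrow\bigoplus_{i\equiv n\bmod2}H^i(V)\,.
\end{equation}

Let $Y$ be a smooth projective $k$-scheme. Spread it out to a smooth projective morphism $\pi\colon\cY\to S$, with $S$ a smooth connected affine curve over $\bbF$. By changing $S$, we can extend any finite set of $K$-theory classes and correspondences. Let $Y_s$ be a closed fiber and $R^i:=R^i\pi_\ast\bbQ_\ell$. Since $S$ is an affine curve, we have exact sequences
\begin{equation}\label{eq:Leray}
0\to H^1(S,R^{i-1})\to H^i(\cY)\to H^0(S,R^i)\to0\,.
\end{equation}
Let $J$ be the image of the restriction $\mathfrak h(\cY)\to\mathfrak h(Y_s)$ of cohomological motives. It is a summand of both, and by \eqref{eq:Leray} its realization is the space of monodromy invariants. So every cycle on $Y_s$ with invariant class lifts to $\cY$. We draw two consequences.

First, the K\"unneth projectors of $Y_s$ are algebraic \cite{KM} and invariant. They lift to $\cY\times_S\cY$, so those of $Y$ are algebraic.

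Second, a numerically trivial cycle $\alpha$ on $Y$ is homologically trivial. We may assume $Y$ connected. The sheaves $R^i$ are semisimple \cite[3.4.13]{Deligne}, so the Poincar\'e pairing is perfect on the invariants, and hence on $J$. If $\alpha|_{Y_s}\neq0$, semisimplicity then gives a cycle $\beta$ on $J$ with $\alpha|_{Y_s}\cdot\beta=1$. A lift of $\beta$ to $\cY$ contradicts the numerical triviality of $\alpha$.

We now prove the following assertion.
\begin{itemize}
\item[($\ast$)] If $x\colon\one[n]\to U(Y)$ is numerically trivial and $\gamma\in\End(U(Y))$ annihilates $H^i(Y)$ for all $i\not\equiv n\bmod2$, then $\gamma x=0$.
\end{itemize}
Extend $x$ and $\gamma$ over $S$. The class $\ch(x)$ vanishes on $Y_s$: for $n=0$ by the last paragraph, and for $n>0$ because $K_n(Y_s)_\bbQ=0$. By \eqref{eq:Leray}, it lies in $\bigoplus_{i\not\equiv n}H^1(S,R^i)$. By Riemann--Roch \cite{Gillet}, $\ch(\gamma x)$ is obtained by applying the relative cohomological correspondence attached to $\gamma$. This acts on $H^1(S,R^i)$ through its action on $R^i$. So $\ch(\gamma x)=0$, and $\gamma x=0$ by \eqref{eq:ch}.

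Condition (b) is ($\ast$) for the projector $\gamma$ onto $P$. For (a), apply ($\ast$) to $Y\times Y$, with $n=0$ and the correspondence $\id\otimes\gamma$ for a numerically trivial $\gamma$. It shows that the numerically trivial endomorphisms of $U(Y)$ form an ideal of square zero. So the even K\"unneth projector lifts to a decomposition $U(Y)=P^+\oplus P^-$, and an object of $\cH$ with zero cohomology is zero. The latter applies to high exterior powers of $P^+$ and high symmetric powers of $P^-$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Riemann--Roch and the vanishing of negative $K$-theory, $\BP(X)$ says exactly that every numerically trivial morphism $\one\to U(X)[-n]$, $n\in\bbZ$, is zero. A scheme over a finite field can be regarded as an $\bbF_p$-scheme. With Theorem \ref{thm:cones} and Lemma \ref{lem:base}, it follows that $\BP_p$ is equivalent to $\BP(X)$ for all $X$ over any one algebraic extension of $\bbF_p$. Let $\cT(k)$ be the thick subcategory generated by the motives of smooth projective $k$-schemes.

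\subsection*{Type $\mathrm D$}
Let $\delta(k)=0$ and assume $\BP_p$. The summands of the $U(X)$ form a semisimple category, with no morphisms between distinct shifts. So every object of $\cT(k)$ is a finite sum of shifts of such summands, and $\cT(k)$ has no non-zero numerically trivial morphism. This gives $\Dnc(\cA)$ for all $\cA$ of commutative type. By Katz--Messing \cite{KM}, each $U(X)$ is numerically finite-dimensional, hence finite-dimensional. This gives $\Kim(\cA)$.

Conversely, if $\BP_p$ fails, Proposition \ref{prop:D} gives an object $N\in\cT(k)$ and a numerically trivial morphism $\one\to N$ which is non-zero on $TP$. By Theorem \ref{thm:cones}, $N$ is a summand of $U(\cA)$ for some $\cA$ of commutative type. Then $\Dnc(\cA)$ fails.

\subsection*{Type $\mathrm C^+$}
Let $\delta(k)=1$, so that $k$ is algebraic over some $\bbF_p(z)$. Assume $\BP_p$. By Propositions \ref{prop:crit} and \ref{prop:curve}, every object of $\cT(\overline k)$ is finite-dimensional. By Lemma \ref{lem:base}, $\Kim(\cA)$ holds for all $\cA$ of commutative type over $k$. Hence so do $\Cnc(\cA)$ and $\Cnum(\cA)$.

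Conversely, if $\BP_p$ fails, there is a non-zero numerically trivial morphism $\one\to U(X)[-n]$ over $\bbF_p$. Proposition \ref{prop:C} and Lemma \ref{lem:base} give an object of $\cT(k)$ which is not numerically finite-dimensional. By Theorem \ref{thm:cones}, it is a summand of $U(\cA)$ for some $\cA$ of commutative type. Then $\Cnum(\cA)$ fails. \qed

\section{Proofs of the applications}

\subsection*{Proof of Corollary \ref{cor:CD}}
By Theorem \ref{thm:main}, $\BP_p$ holds, and $U(X)=P^+\oplus P^-$ is finite-dimensional. This gives $\Cnc(\perf(X))$. A numerically trivial morphism $\one\to U(X)$ has zero component in $P^+$. For $\delta(k')=0$ this follows from $\BP_p$, and for $\delta(k')=1$ from Proposition \ref{prop:curve} and Lemma \ref{lem:base}. Its component in $P^-$ is zero on $TP$ by parity. This gives $\Dnc(\perf(X))$. Now apply \eqref{eq:Tab}. \qed

\subsection*{Proof of Theorem \ref{thm:all}}
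Clearly (c) $\Rightarrow$ (b). If (c) fails, then by rigidity there is a non-zero numerically trivial morphism $\one\to M$ in $\NChow(k_0)$. By Proposition \ref{prop:D} and Theorem \ref{thm:cones}, (b) fails. By Proposition \ref{prop:C}, Lemma \ref{lem:base} and Theorem \ref{thm:cones}, (a) fails. \qed

\subsection*{Proof of Theorem \ref{thm:single}}
The proof of Theorem \ref{thm:main}, applied to the thick subcategory generated by the self-dual motives $U(X^m)$, gives (a) $\Leftrightarrow$ (b) and (c) $\Rightarrow$ (a).

Assume (a), and let $P$ be a summand of a finite sum of the $U(X^m)$. It is finite-dimensional, as above. Since $k=\bigcup_r\bbF(z^{1/p^r})$, formula \eqref{eq:Kunneth} gives
$$\Hom(\one[n],P_k)=\Hom(\one,P)\otimes K_n(k)_\bbQ\,.$$
The case $n=0$ shows that the $P_k$ form a class $\cH$ closed under summands, with no non-zero numerically trivial morphisms. For $n=1$ and $P$ odd the group vanishes, because $\Hom(\one,P)$ is numerically trivial. For $n\geq2$ it vanishes because $K_n(k)_\bbQ=0$. So Proposition \ref{prop:crit} applies to $\cH$ and gives (c). \qed

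\begin{thebibliography}{99}
\bibitem{Andre} Y.~Andr\'e, {\em D\'eformation et sp\'ecialisation de cycles motiv\'es}. J. Inst. Math. Jussieu {\bf 5} (2006).
\bibitem{AK} Y.~Andr\'e and B.~Kahn, {\em Nilpotence, radicaux et structures mono\"{\i}dales}. With an appendix by P.~O'Sullivan. Rend. Sem. Mat. Univ. Padova {\bf 108} (2002).
\bibitem{Bondarko} M.~Bondarko, {\em Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}. J. K-Theory {\bf 6} (2010).
\bibitem{CDetale} D.-C.~Cisinski and F.~D\'eglise, {\em \'Etale motives}. Compos. Math. {\bf 152} (2016).
\bibitem{CD} \bysame, {\em Triangulated categories of mixed motives}. Springer, 2019.
\bibitem{CT} D.-C.~Cisinski and G.~Tabuada, {\em Symmetric monoidal structure on non-commutative motives}. J. K-Theory {\bf 9} (2012).
\bibitem{Deligne} P.~Deligne, {\em La conjecture de Weil. II}. Publ. Math. IH\'ES {\bf 52} (1980).
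\bibitem{Dyckerhoff} T.~Dyckerhoff, {\em Compact generators in categories of matrix factorizations}. Duke Math. J. {\bf 159} (2011).
\bibitem{ES} I.~Entova-Aizenbud and V.~Serganova, {\em Jacobson--Morozov lemma for algebraic supergroups}. Adv. Math. {\bf 398} (2022).
\bibitem{Geisser} T.~Geisser, {\em Tate's conjecture, algebraic cycles and rational $K$-theory in characteristic $p$}. $K$-Theory {\bf 13} (1998).
\bibitem{Gillet} H.~Gillet, {\em Riemann--Roch theorems for higher algebraic $K$-theory}. Adv. Math. {\bf 40} (1981).
\bibitem{Guletskii} V.~Guletski\u{\i}, {\em Finite-dimensional objects in distinguished triangles}. J. Number Theory {\bf 119} (2006).
\bibitem{JannsenLN} U.~Jannsen, {\em Mixed motives and algebraic $K$-theory}. Lecture Notes in Math. {\bf 1400}, Springer, 1990.
\bibitem{Jannsen} \bysame, {\em Motives, numerical equivalence, and semi-simplicity}. Invent. Math. {\bf 107} (1992).
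\bibitem{Kahn} B.~Kahn, {\em \'Equivalences rationnelle et num\'erique sur certaines vari\'et\'es de type ab\'elien sur un corps fini}. Ann. Sci. \'Ecole Norm. Sup. {\bf 36} (2003).
\bibitem{KM} N.~Katz and W.~Messing, {\em Some consequences of the Riemann hypothesis for varieties over finite fields}. Invent. Math. {\bf 23} (1974).
\bibitem{Kimura} S.-I.~Kimura, {\em Chow groups are finite dimensional, in some sense}. Math. Ann. {\bf 331} (2005).
\bibitem{MT} M.~Marcolli and G.~Tabuada, {\em Noncommutative numerical motives, Tannakian structures, and motivic Galois groups}. J. Eur. Math. Soc. {\bf 18} (2016).
\bibitem{Mazza} C.~Mazza, {\em Schur functors and motives}. $K$-Theory {\bf 33} (2004).
\bibitem{Oda} T.~Oda, {\em Convex bodies and algebraic geometry}. Springer, 1988.
\bibitem{OrlovSing} D.~Orlov, {\em Derived categories of coherent sheaves and triangulated categories of singularities}. Progr. Math. {\bf 270}, Birkh\"auser, 2009.
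\bibitem{OrlovGlue} \bysame, {\em Smooth and proper noncommutative schemes and gluing of DG categories}. Adv. Math. {\bf 302} (2016).
\bibitem{Tab} G.~Tabuada, {\em On Grothendieck's standard conjectures of type $\mathrm C^+$ and $\mathrm D$ in positive characteristic}. Proc. Amer. Math. Soc. {\bf 147} (2019).
\bibitem{Positive} \bysame, {\em Noncommutative motives in positive characteristic and their applications}. arXiv:1707.04248.
\bibitem{A1} \bysame, {\em $\mathbf A^1$-homotopy theory of noncommutative motives}. J. Noncommut. Geom. {\bf 9} (2015). arXiv:1402.4432.
\bibitem{orbit} \bysame, {\em $\bbA^1$-homotopy invariants of dg orbit categories}. J. Algebra {\bf 434} (2015). arXiv:1409.8241.
\bibitem{coeff} \bysame, {\em $\bbA^1$-homotopy invariance of algebraic $K$-theory with coefficients and du Val singularities}. Ann. K-Theory {\bf 2} (2017). arXiv:1502.05364.
\bibitem{book} \bysame, {\em Noncommutative motives}. University Lecture Series {\bf 63}, Amer. Math. Soc., 2015.
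\end{thebibliography}
\end{document}
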